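\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tc}{\mathscr T}
\newcommand{\X}{\mathscr X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{The Lie--Bianchi integrability and the symmetries of the full symmetric Toda systems on real semisimple Lie algebras}
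\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the full symmetric Toda system of every real semisimple Lie algebra satisfies the Lie--Bianchi criterion on every invariant algebraic subvariety, with symmetries that commute and are rational in the Lax matrix itself. We also find all rational symmetries of the system. For simple algebras we then determine all globally defined symmetries of class $C^1$: they come from the Toda hierarchy and from the compact centralizer of the Cartan subspace. It follows that a Lie--Bianchi algebra must have singularities, except for $\mathfrak{sl}_2(\R)$ and $\mathfrak{sl}_2(\mathbb C)$. This rigidity fails for continuous symmetries.
\end{abstract}

\section{Introduction}
Let $\g=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra, and let $M:\g\to\fk$ be the projection along an Iwasawa subalgebra. The \textit{full symmetric Toda system} is the Lax equation
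\[
\dot L=\X(L),\qquad \X(L)=[M(L),L],\qquad L\in\fp .
\]
For $\g=\mathfrak{sl}_n(\R)$ the matrix $L$ is symmetric and $M(L)=L_+-L_-$. The system is solved by factorization \cite{Sy}. In the split case it is Liouville integrable on generic symplectic leaves \cite{DLNT,GS}. Its phase portrait is governed by the Bruhat order \cite{CSS14,MT19}.

We are concerned with its \textit{symmetries}, that is, the vector fields commuting with $\X$. They enter the following classical criterion (see \cite{CFGR}).
\begin{theorem}[Lie--Bianchi]
Suppose that a vector field on an $s$-dimensional manifold and $s-1$ of its symmetries are pointwise independent and span a solvable Lie algebra. Then its trajectories can be found by quadratures.
\end{theorem}
Chernyakov, Sharygin and Talalaev \cite{CST25} verified this criterion for $\mathfrak{sl}_n(\R)$, using the fields of \cite{CSS23} and the stochastic Lie algebra. In \cite{CST26} they integrated these fields to a group action, related it to the Lanczos transform, and recovered solutions from those of the tridiagonal chain. Both papers treat matrices in general position, and their symmetries are functions of the eigenvectors, hence multivalued in $L$. The cases of other root systems and of the full Kostant--Toda system are posed as problems in \cite{CST25}.

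Our first result (Theorem \ref{main1}) gives a Lie--Bianchi algebra for \textit{every} real semisimple $\g$. This algebra is \textit{abelian} and its fields are \textit{rational in $L$}. Such an algebra exists on \textit{every} invariant subvariety, so all trajectories are covered, including those with multiple eigenvalues. On the whole phase space these fields generate all rational symmetries over the field of first integrals. The full Kostant--Toda system is treated in Theorem \ref{KT}.

One may ask whether the poles of such symmetries can be avoided. Our second result (Theorem \ref{main2}) answers this by listing all global $C^1$ symmetries for every noncompact simple $\g$. For symmetric matrices it says that, on matrices with simple spectrum, every such symmetry is
\[
\sum_{k=1}^{n-1}f_k\,[M(L^k),L],
\]
where the $f_k$ depend on the spectrum only. So the global symmetries span $n-1$ directions, while the rational ones span $n(n-1)/2$. The hypothesis $C^1$ cannot be replaced by $C^0$ (Proposition \ref{sharp}).

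We use the linearizing charts of Mart\'\i nez Torres and Tomei \cite{MT19}; for symmetric matrices with multiple eigenvalues see \cite{MT26}. These charts immediately give \textit{multivalued} commuting symmetries on generic isospectral manifolds, and we make no claim to that observation. The idea of bounding a centralizer by comparing the linearizations at a source and at a sink goes back to Kopell \cite{Kop}. The last part of our rigidity proof is close in spirit to the theory of multicontact fields \cite{CDKR}. There the invariance of the root distributions is a hypothesis, whereas we have to derive it from commutation with a single flow.

The paper is arranged as follows. Section \ref{s2} recalls the vector fields and coordinates that we need. Section \ref{s3} deals with rational symmetries and Section \ref{s4} with global ones. The appendix gives closed formulas for $\mathfrak{sl}_n(\R)$.

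\section{Vector fields and coordinates for the Toda system}\label{s2}
For the structure theory used below see \cite{He,Kn}. Let $G=\mathrm{Int}\,\g$, and let $K\subset G$ correspond to $\fk$. Let $\vartheta$ be the Cartan involution and $(\,,)$ the Killing form, and put $\langle X,Y\rangle=-(X,\vartheta Y)$.

Fix a maximal abelian subspace $\fa\subset\fp$, with restricted roots $\alpha$, root spaces $\g_\alpha$ and dual vectors $H_\alpha\in\fa$. For an open Weyl chamber $C$, let $\fn_C$ be the sum of the $\g_\alpha$ with $\alpha|_C>0$, and let $N_C=\exp\fn_C$. For the positive chamber $C_+$ we write $\fn,N$, and for the opposite one $\bar\fn,\bar N$. Put
\[
r=\dim\fa,\qquad d=\dim\fn=\dim\fp-r,\qquad \fb=\fa\oplus\bar\fn,\qquad B=A\bar N,
\]
where $A=\exp\fa$. The map $M$ is the projection onto $\fk$ along $\fb$. Finally, $F=Z_K(\fa)$ and $\fm$ is its Lie algebra; $\fm=0$ if $\g$ is split.

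\subsection{Vector fields $\tc^X$ on $K$}
The identification $K=B\backslash G$ gives a right action of $G$ on $K$, defined by $\Psi g\in B(\Psi\cdot g)$. Its generators are the fields of \cite{CSS23}:
\[
\tc^X(\Psi)=M(\Ad_\Psi X)\Psi,\qquad [\tc^X,\tc^Y]=\tc^{[X,Y]} .
\]
Let $I_1,\dots,I_r$ be free generators of $\R[\fp]^K$. We call their values at $L$ the \textit{spectrum} of $L$. The \textit{Toda hierarchy} consists of the fields $\X_i(L)=[M(\nabla I_i(L)),L]$. Differentiation shows that for $\Lambda\in\fa$ the curve
\begin{equation}\label{sol}
L(t)=\Ad_{\Psi\cdot\exp tH}\Lambda
\end{equation}
is a trajectory of $\X$ if $H=\Lambda$, and of $\X_i$ if $H=\nabla I_i(\Lambda)$. For regular $\Lambda$ the vectors $\nabla I_i(\Lambda)$ form a basis of $\fa$.

We need the following version of the known linearization, which covers all points of $\fp$ at once.
\begin{lemma}\label{lin}
Every $L\in\fp$ can be written uniquely as
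\[
L=\Ad_{1\cdot\exp x}H,\qquad H\in\fa,\quad x\in\bigoplus_{\alpha>0,\ \alpha(H)>0}\g_\alpha .
\]
The functions $H(L)$ and $x(L)$ are semialgebraic. Along the Toda flow $H$ is constant and $x(t)=e^{-t\ad H}x(0)$.
\end{lemma}
\begin{proof}
For $H\in\fa$ let $P_H=Z_G(H)N_H$ be the parabolic subgroup given by the nonnegative eigenvalues of $\ad H$. Write $L=\Ad_\Psi\Lambda$ with $\Lambda\in\fa$. By the Bruhat decomposition, $\Psi\in BqP_\Lambda$ for some $q\in N_K(\fa)$. Thus $\Psi q^{-1}\in BP_H$, where $H=\Ad_q\Lambda$. Since
\[
Z_G(H)=(B\cap Z_G(H))Z_K(H),\qquad N_H=(N_H\cap\bar N)(N_H\cap N),
\]
we get $\Psi q^{-1}=bnz$ with $b\in B$, $n\in N_H\cap N$ and $z\in Z_K(H)$. Hence $L=\Ad_{1\cdot n}H$.

The law of motion follows from \eqref{sol} and $1\cdot(ne^{tH})=1\cdot(e^{-tH}ne^{tH})$. It gives $H=\lim_{t\to+\infty}L(t)$, so $H$ is unique. If $n'$ gives the same $L$, then $1\cdot n'=(1\cdot n)z$ with $z\in Z_K(H)$. Acting by $e^{tH}$ and letting $t\to+\infty$ we get $z=1$, and so $n'=n$. The graph of $L\mapsto(H,x)$ is semialgebraic, because $K$ and $B$ are semialgebraic and $\exp$ is polynomial on $\fn$.
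\end{proof}

\subsection{Charts $U_C$ and vector fields $\xi_u$}\label{charts}
Let $\Lambda\in\fa$ be regular, and let $\cO=\Ad_K\Lambda\cong K/F$ be its isospectral manifold. The fields $\tc^H$, $H\in\fa$, descend to $\cO$, and $\tc^\Lambda=\X$ there. Since $F$ preserves $\g_\alpha$, the vectors $\tc^u$, $u\in\g_\alpha$, project onto a well-defined subspace $E_\alpha$ of each tangent space of $\cO$.

Given a chamber $C$, choose $q\in N_K(\fa)$ with $\Ad_q\fn_C=\fn$. The map $(n,m)\mapsto q\cdot(nm)$ is a diffeomorphism of $N_C\times F$ onto an open dense subset of $K$. It identifies $N_C$ with an open dense set $U_C\subset\cO$, cf.\ \cite{MT19}. In this chart the flow of $\tc^H$ is
\[
\delta_t(n)=e^{-tH}ne^{tH}.
\]
For $u\in\fn_C$ let $\xi_u=\xi_u^C$ be the left-invariant field on $N_C=U_C$. It is the projection of the field equal to $\tc^{\Ad_m^{-1}u}$ at the point $q\cdot(nm)$. Consequently:
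\begin{itemize}
\item on $U_C$ we have $T\cO=\bigoplus_{\alpha|_C>0}E_\alpha$, and $E_\alpha$ is spanned by the $\xi_u$, $u\in\g_\alpha$;
\item $[\tc^H,\xi_u]=\alpha(H)\xi_u$ for $u\in\g_\alpha$;
\item if $\alpha$ is positive on two chambers, the two frames of $E_\alpha$ given by an orthonormal basis of $\g_\alpha$ differ by a smooth orthogonal matrix function.
\end{itemize}

\section{The rational symmetries of the Toda system}\label{s3}
\subsection{Descent of logarithmic forms}
The functions $H$ and $x$ are algebraic but not rational. We pass to rational objects by averaging closed one-forms over a Galois group.

Let $k_0\subset\cF$ be a finitely generated field extension of characteristic zero and transcendence degree $s$. Let $X$ be a $k_0$-derivation of $\cF$; it extends uniquely to algebraic extensions. Call $y\ne0$ \textit{exponential} if $Xy/y$ is algebraic over $k_0$.

\begin{lemma}\label{descent}
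Suppose that some finite extension $\cE$ of $\cF$ is algebraic over the subfield generated by its exponential elements. Then $\mathrm{Der}_{k_0}\cF$ has an $\cF$-basis $Y_1,\dots,Y_s$ with $[Y_i,Y_j]=[X,Y_j]=0$. If $X\neq0$, one can take $Y_1=X$.
\end{lemma}
\begin{proof}
We may assume that $\cE/\cF$ is Galois, with group $\Gamma$. This group commutes with $X$. Let $k_1$ be the algebraic closure of $k_0$ in $\cE$, and let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $k_1$.

If $y$ is exponential and $\gamma\in\Gamma_0$, then $X(\gamma y/y)=0$. Therefore
\[
\prod_{\gamma\in\Gamma_0}\gamma y=c\,y^{|\Gamma_0|},\qquad Xc=0 .
\]
The left side is an exponential element of $\cE^{\Gamma_0}$. So are the nonzero coefficients of the polynomial $\prod_{\gamma\in\Gamma_0}(T-\gamma c)$. Thus $y$ is algebraic over the field generated by the exponential elements of $\cE^{\Gamma_0}$. Replacing $\cE$ by $\cE^{\Gamma_0}$, we may assume that $\Gamma$ acts faithfully on $k_1$.

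Choose a transcendence basis $y_1,\dots,y_s$ of $\cE/k_0$ consisting of exponential elements. For $c\in k_1$ put
\[
\omega_{c,j}=\sum_{\gamma\in\Gamma}\gamma(c)\,\frac{\dd(\gamma y_j)}{\gamma y_j}\in\Omega_{\cE/k_0}.
\]
These forms are $\Gamma$-invariant, so they belong to $\Omega_{\cF/k_0}$. They are closed, because $\dd$ vanishes on $k_1$, and $\omega_{c,j}(X)\in k_1$. The elements of $\Gamma$ are distinct automorphisms of $k_1$, hence linearly independent. So $\dd y_j/y_j$ is a linear combination of the $\omega_{c,j}$, and we can select from them a basis $\omega_1,\dots,\omega_s$ of $\Omega_{\cF/k_0}$.

Let $Y_1,\dots,Y_s$ be the dual basis. It is commutative, since $\omega_l([Y_i,Y_j])=-\dd\omega_l(Y_i,Y_j)=0$. The coefficients in $X=\sum\omega_j(X)Y_j$ are algebraic over $k_0$, so every $Y_i$ annihilates them. Hence $X$ commutes with the $Y_i$, and if $X\ne0$ it can replace one of them.
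\end{proof}

\subsection{Commuting frames and the first main theorem}
\begin{theorem}\label{main1}
Let $\g$ be any real semisimple Lie algebra.
\begin{enumerate}
\item[(i)] Let $Z\subset\fp$ be an irreducible algebraic set invariant under the Toda flow. Let $s$ be the transcendence degree of $\R(Z)$ over $k_0=\R(I_1|_Z,\dots,I_r|_Z)$. Then $Z$ carries $s$ commuting rational symmetries $Y_1,\dots,Y_s$ which preserve the spectrum and are independent at a generic point. If $\X|_Z\ne0$, one can take $Y_1=\X$.
\item[(ii)] The space $\fp$ is a finite disjoint union of invariant, smooth, Zariski locally closed strata. On each stratum there are such fields which are regular and form a frame of the isospectral leaves of the stratum at every point.
\item[(iii)] On the whole phase space $s=d$, and one can take $Y_i=\X_i$ for $i\le r$. The rational symmetries are exactly the fields $\sum_{j=1}^d g_jY_j$, where the $g_j$ are rational first integrals. In particular they all preserve the spectrum.
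\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $x_1,\dots,x_d$ be the coordinates of $x$ in a basis of root vectors, with roots $\alpha_1,\dots,\alpha_d$. The semialgebraic functions $H,x_j$ are analytic, and algebraic over $\R(Z)$, on some connected open set $U$ of nonsingular points of $Z$ of dimension $\dim Z$ \cite{BCR}. They generate a finite extension $\cE$ of $\R(Z)$ inside the meromorphic functions on $U$. The map $(H,x)$ is injective, so $\cE$ is algebraic over $\R(H,x)$.

Since $I_i(L)=I_i(H)$, the components of $H$ are algebraic over $k_0$. By Lemma \ref{lin},
\begin{equation}\label{eig}
\X H=0,\qquad \X x_j=-\alpha_j(H)x_j .
\end{equation}
So the nonzero components of $H$ and $x$ are exponential, and Lemma \ref{descent} applies.

(ii) Let $Z^\circ$ be the set of nonsingular points of $Z$ where the $Y_j$ are regular and independent and $(I_1,\dots,I_r)|_Z$ has its generic rank $\dim Z-s$. This set is Zariski open and dense, and on it the $Y_j$ frame the leaves. It is invariant, because the local flow on the complexification of $Z$ consists of biholomorphisms preserving the $Y_j$ and the $I_i$.

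The irreducible components of $Z\setminus Z^\circ$ are invariant too. Indeed, a short trajectory through a point lying on only one component stays in that component, so $\X$ preserves its ideal. We start with $Z=\fp$ and use induction on the dimension.

(iii) For $Z=\fp$ the $r+d$ components of $H$ and $x$ are algebraically independent. By \eqref{sol}, $\X_iH=0$ and $\X_ix_j=-\alpha_j(\nabla I_i(H))x_j$. We claim that for $f\in\cE$
\begin{equation}\label{claim}
\X f\neq1,\qquad\text{and}\qquad \X f=0\ \Longrightarrow\ \X_if=0\ \text{ for all } i .
\end{equation}
It suffices to treat $f\in\R(H,x)$: take the normalized trace for the first assertion, and the coefficients of the minimal polynomial for the second.

Let $f=P/Q$ with coprime $P,Q\in\R(H)[x]$, and let $\X f=c\in\{0,1\}$. Then $Q$ divides $\X Q$. Comparing degrees gives $\X Q=\nu Q$ with $\nu\in\R(H)$, and then $(\X-\nu)P=cQ$. So $(\X-\nu)^2P=0$. As $\X$ is diagonal on monomials, $(\X-\nu)P=0$, and so $c=0$. Moreover, all monomials $\prod x_j^{n_j}$ of $P$ and $Q$ have the same weight $\sum n_j\alpha_j\in\fa^*$. Hence $\X_if=0$, which proves \eqref{claim}.

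Let $Y$ be a rational symmetry, extended to $\cE$. Put $\eta=YH$ and $f_j=Yx_j/x_j$. From \eqref{eig} we get
\[
\X\eta=0,\qquad \X f_j=-\alpha_j(\eta).
\]
If $\alpha_j(\eta)\ne0$, then $-f_j/\alpha_j(\eta)$ contradicts \eqref{claim}. Thus $\eta=0$, that is, $Y$ preserves the spectrum. By \eqref{claim} also $\X_if_j=0$. So $[\X_i,Y]$ annihilates $H$ and $x$, and therefore vanishes.

In particular the fields from (i) commute with the independent fields $\X_1,\dots,\X_r$, which can therefore replace $r$ of them. Finally, any $Y$ preserving the spectrum equals $\sum g_jY_j$ with rational $g_j$, and $[\X,Y]=\sum(\X g_j)Y_j$.
\end{proof}

\begin{rem}
The forms of Lemma \ref{descent} give the quadratures directly: $\int_{L(0)}^{L(t)}\omega_j=\omega_j(\X)\,t$. Part (iii) shows that $d$ is the largest possible rank of an algebra of rational symmetries, and its proof applies equally to algebraic ones. The $r$ missing directions appear once logarithms are allowed: in the local coordinates $H$, $u_j=\log|x_j|/\alpha_j(H)$ we have $\X=-\sum\partial/\partial u_j$.
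\end{rem}

Now let $\g$ be split, and let $\epsilon$ be the sum of simple root vectors. The \textit{full Kostant--Toda system} is the equation $\dot L=[L,L_{\bar\fn}]$ on $\epsilon+\fb$, where subscripts denote components in $\g=\bar\fn\oplus(\fa\oplus\fn)$. Its hierarchy is obtained by replacing $L_{\bar\fn}$ with $(\nabla I_i(L))_{\bar\fn}$, where the $I_i$ generate $\R[\g]^G$.
\begin{theorem}\label{KT}
The full Kostant--Toda system has $d$ commuting rational symmetries, independent at a generic point, for which Theorem \ref{main1}(iii) holds.
\end{theorem}
\begin{proof}
We use the passage to the flag variety, as in \cite{EFS}. By Kostant's theorem \cite{Kos}, the level sets of the $I_i$ in $\epsilon+\fb$ are free $\bar N$-orbits. So the map $\fa\times\bar N\to\epsilon+\fb$, $(H,u)\mapsto\Ad_u(\epsilon+H)$, is dominant and has finite fibres. The flow lifts as $\dot H=0$, $\dot u=-L_{\bar\fn}u$.

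Write $\epsilon+H=\Ad_vH$ with $v\in N$ rational in $H$, and put $g=uv$. Then $\dot g=L_{\fa\oplus\fn}\,g-gH$. Define $x\in\bar\fn$ by $g\in FAN\exp x$. Then $(H,x)$ are birational coordinates on $\fa\times\bar N$, and $\dot x=[H,x]$. The same computation gives $\dot x=[\nabla I_i(H),x]$ for the hierarchy. The proofs of (i) and (iii) now apply with $\cE=\R(H,x)$.
\end{proof}

\section{The Lie algebra of global symmetries of the Toda system}\label{s4}
In this section $\g$ is simple and noncompact, so its restricted root system is irreducible. Call $\Lambda\in\fa$ \textit{generic} if it is regular and lies in no proper subspace of $\fa$ spanned by some of the $H_\alpha$. This excludes finitely many hyperplanes. For $\mathfrak{sl}_n(\R)$ it means that the eigenvalues are distinct and no proper nonempty subset of them has zero sum.

Until Theorem \ref{main2}, $\Lambda$ is generic and $Y$ is a $C^1$ vector field on $\cO=\Ad_K\Lambda$ with $[Y,\X]=0$. We use the Jacobi identity only when two of the three fields are smooth. In that case it holds in the sense of distributions.

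\subsection{From one flow to the whole hierarchy}
In the chart $U_C$ write, for $u\in\g_\alpha\subset\fn_C$,
\[
[Y,\xi_u](n)=\sum_{\beta|_C>0}\xi_{\varphi_{\beta\alpha}(n)u}(n).
\]
The maps $\varphi_{\beta\alpha}=\varphi^C_{\beta\alpha}:N_C\to\mathrm{Hom}(\g_\alpha,\g_\beta)$ are continuous.

\begin{lemma}\label{tri}
Suppose that $[Y,\tc^H]=0$ for some $H\in C$. Then $Y$ vanishes at $1\in N_C$, the maps $D_\alpha=\varphi_{\alpha\alpha}$ are constant, and $\varphi_{\beta\alpha}=0$ whenever $\beta(H)<\alpha(H)$. The divergence of $Y$ with respect to the Haar measure of $N_C$ is constant.
\end{lemma}
\begin{proof}
The flow $\delta_t$ preserves $Y$, multiplies $\xi_u$ by $e^{-t\alpha(H)}$, and contracts $N_C$ to $1$. Hence $Y(1)=0$ and
\[
\varphi_{\beta\alpha}(n)=e^{t(\beta-\alpha)(H)}\varphi_{\beta\alpha}(\delta_tn).
\]
Now let $t\to+\infty$. The divergence equals $-\sum_\alpha\tr D_\alpha$.
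\end{proof}

We will apply this lemma to the highest root, at the sink and at the source simultaneously. For this we need a general position statement.

\begin{lemma}\label{indep}
Let $r\ge2$ and let $\theta$ be a root. For $\Psi$ in an open dense subset of $K$, the map $X\mapsto\tc^X(\Psi)$ is injective on $\g_\theta\oplus\g_{-\theta}\oplus\R H_\theta\oplus\fm$.
\end{lemma}
\begin{proof}
By analyticity it suffices to find one such $\Psi$. By irreducibility there is a root $\gamma$, not proportional to $\theta$, with $\gamma(H_\theta)>0$. Take a chamber $C$ on which $\theta$ and $\gamma$ are positive, and on which $\gamma-\theta$ is positive if it is a root. Let $\Psi=q\cdot\exp y$ with $0\ne y\in\g_\gamma$.

Let $X=e+f+cH_\theta+\mu$ and suppose $\tc^X(\Psi)=0$. This means $e^{\ad y}X\in\fa\oplus\fn_{-C}$. The components of weights $\theta$, $0$, $\gamma$ and $\gamma-\theta$ give in turn $e=0$, $\mu=0$, $c=0$ and $[y,f]=0$. If $f\neq0$, it is a lowering operator of the $\mathfrak{sl}_2$ spanned by $f,H_\theta,\vartheta f$. It then cannot annihilate the vector $y$ of positive weight. So $f=0$.
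\end{proof}

\begin{lemma}\label{torus}
The field $Y$ commutes with $\tc^H$ for all $H\in\fa$.
\end{lemma}
\begin{proof}
Put $\fa'=\{H\in\fa:[Y,\tc^H]=0\}$, so that $\Lambda\in\fa'$. We may assume $r\ge2$. Let $C$ be a chamber meeting $\fa'$, with highest root $\theta$. We first show that $H_\theta\in\fa'$.

Take orthonormal bases of $\g_\theta$ and $\g_{-\theta}$. Let $e_i$ and $f_j$ be the corresponding fields $\xi^C$ and $\xi^{-C}$. Put $h=\tc^{H_\theta}$, $\kappa=\theta(H_\theta)$ and $E=E_\theta+E_{-\theta}$. By Lemma \ref{indep} we can work on an open dense set where the $e_i,f_j,h$ are defined and independent. There
\begin{gather*}
[e_i,e_k]=[f_j,f_l]=0,\qquad [h,e_i]=\kappa e_i,\qquad [h,f_j]=-\kappa f_j,\\
[e_i,f_j]\equiv R_{ij}\,h \pmod E,
\end{gather*}
where $R$ is a smooth orthogonal matrix function. To get the last relation, lift the fields to $K$ as in Section \ref{charts}. Then use that $[u,v]\in(u,v)H_\theta+\fm$ for $u\in\g_\theta$, $v\in\g_{-\theta}$, and that $\tc^\mu$ projects to zero for $\mu\in\fm$.

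Lemma \ref{tri} for $C$ and $-C$ gives constant matrices $a,b$ with
\[
[Y,e_i]=\sum_k a_{ik}e_k,\qquad [Y,f_j]=\sum_l b_{jl}f_l .
\]
Applying $\ad Y$ to the relation for $[e_i,f_j]$, we obtain
\[
R_{ij}[Y,h]+Y(R_{ij})\,h\equiv(aR+Rb^t)_{ij}\,h\pmod E .
\]
So $[Y,h]=ch+W$, where $c$ is a continuous function, $W$ is a continuous section of $E$, and $cR+Y(R)=aR+Rb^t$. Multiply by $R^{-1}$ and take the trace. Since $R^{-1}Y(R)$ is skew-symmetric, $c\dim\g_\theta=\tr a+\tr b$. Thus $c$ is constant.

By the Jacobi identity, $[Y,h]$ commutes with all $e_i$ and $f_j$. Hence
\[
[W,e_i]=-c\kappa e_i,\qquad [W,f_j]=c\kappa f_j .
\]
Write $W=\sum(u_ie_i+v_if_i)$. The $h$-components of these equations read $Rv=0$ and $R^tu=0$. So $W=0$, and then $c=0$. By continuity $[Y,h]=0$ on all of $\cO$, that is, $H_\theta\in\fa'$.

Now let $H_0\in\fa'$ be orthogonal to all the $H_\alpha$ that lie in $\fa'$. Regular elements are dense in $\fa'$, so $H_0$ lies in the closure of a chamber meeting $\fa'$. By what we have proved, the highest root of this chamber vanishes at $H_0$, which forces $H_0=0$. Therefore $\fa'$ is spanned by some of the $H_\alpha$. It contains the generic element $\Lambda$, so $\fa'=\fa$.
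\end{proof}

\subsection{The root distributions}
Lemma \ref{tri} now applies to every chamber $C$ and every $H\in C$.

\begin{lemma}\label{dist}
In every chart, $\varphi_{\beta\alpha}=0$ unless $\beta=\alpha$ or $\beta=2\alpha$.
\end{lemma}
\begin{proof}
Fix $\alpha$. For a chamber $C$ in the half-space $\alpha>0$, let $S_C$ be the set of $\beta\ne\alpha$ with $\varphi^C_{\beta\alpha}\not\equiv0$. By Lemma \ref{tri}, every $\beta\in S_C$ satisfies $\beta\ge\alpha$ on $C$.

Let $C'$ be an adjacent chamber in the same half-space. Inside the common wall $\beta\ge\alpha>0$, so all roots of $S_C$ are positive on $C'$. Hence, for $u\in\g_\alpha$, the decomposition of $[Y,\xi_u^C]$ along the $E_\beta$ is the same in both charts. Modulo $E_\alpha$, the bracket of $Y$ with a section of $E_\alpha$ is linear over functions. Since $U_C\cap U_{C'}$ is dense, it follows that $S_C\subset S_{C'}$.

Any two chambers in the half-space are joined by a chain of such steps. So $\beta\in S_C$ implies $\beta-\alpha\ge0$ on the whole half-space. Then $\beta-\alpha$ is a positive multiple of $\alpha$, and $\beta=2\alpha$.
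\end{proof}

\begin{lemma}\label{conf}
Let $\alpha$ be a simple root of $C$. Then the symmetric parts of $D_\alpha$ and $D_{2\alpha}$ are scalar, and $\varphi_{2\alpha,\alpha}=0$.
\end{lemma}
\begin{proof}
Let $N_\alpha=\exp(\g_\alpha\oplus\g_{2\alpha})$, with points $\exp(x+z)$; the space $\g_{2\alpha}$ may be zero. The remaining root spaces form an ideal of $\fn_C$, which defines a projection $\pi:N_C\to N_\alpha$. By Lemma \ref{dist}, $Y$ preserves the foliations tangent to $\ker \dd\pi$ and to $E_\alpha\oplus E_{2\alpha}$. As $Y(1)=0$, the field $Y$ is tangent to $N_\alpha$ and is $\pi$-related to its restriction. So it suffices to work on $N_\alpha$.

For $u\in\g_\alpha$ and $v\in\g_{2\alpha}$ we have $\xi_ux=u$, $\xi_vx=0$ and $\xi_vz=v$. Computing $\xi_u(Yx)$, $\xi_v(Yx)$ and $\xi_v(Yz)$ from the commutators, we find
\[
Yx=-D_\alpha x,\qquad Yz=-D_{2\alpha}z+g(x)
\]
for some function $g$.

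\textit{Step 1: the symmetric parts.} Let $C'$ be the chamber across the wall $\alpha=0$. Take $q'=q\sigma$, where $\sigma\in K$ represents the reflection in the rank one subgroup attached to $\alpha$. By the Bruhat decomposition of that subgroup, every $n\in N_\alpha\setminus\{1\}$ can be written as
\[
n=\bar n\,a\,\sigma\,n'm,\qquad \bar n,n'\in N_{-\alpha},\quad a\in\exp\R H_\alpha,\quad m\in F.
\]
So $N_\alpha\setminus\{1\}\subset U_{C'}$. The Haar measure of $G$ factors along both $BqN_CF$ and $Bq'N_{C'}F$ \cite[Theorem 8.32]{Kn}. Hence the ratio of the Haar densities of $N_C$ and $N_{C'}$ at $n$ is, up to a constant factor, a nonzero power of $e^{\alpha(\log a)}$. By \cite[Ch.~IX, Theorem 3.8]{He}, $e^{\alpha(\log a)}$ is a nonzero power of
\[
P=c_1|x|^4+c_2|z|^2,\qquad c_1,c_2>0 .
\]
The field $Y$ has constant divergence for both densities. Therefore $YP=-4\tau P$ with a constant $\tau$, that is,
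\[
4c_1|x|^2\langle D_\alpha x,x\rangle-2c_2\langle g(x),z\rangle+2c_2\langle D_{2\alpha}z,z\rangle=4\tau P .
\]
Comparing the terms of degree $0$, $1$ and $2$ in $z$, we see that $g=0$ and that $D_\alpha-\tau$ and $D_{2\alpha}-2\tau$ are skew-symmetric.

\textit{Step 2: the bracket.} Suppose that $\g_{2\alpha}\ne0$. Adding a field $\tc^H$ to $Y$, we can make $\tau=0$. The flow of $Y$ on $N_\alpha$ then consists of maps $(x,z)\mapsto(Sx,Tz)$ with $S,T$ orthogonal. By Lemma \ref{dist} for $C'$, it preserves $E_{-2\alpha}$ away from $1$. We compute this subspace at $n=\exp x$, $x\ne0$.

Let $b\in\g_{-2\alpha}$. Modulo $\fn_{-C}$ we have $\Ad_nb\equiv\mu+y$, where
\[
\mu=\tfrac12\ad_x^2b,\qquad y=\tfrac16\ad_x^3b+\tfrac1{24}\ad_x^4b .
\]
Here $\mu\in\fm$, because $(\ad_x^2b,H)=(b,\ad_x^2H)=0$ for $H\in\fa$. So the projection of $\tc^b$ at $q\cdot n$ is the velocity of the curve $e^{ty}e^{t\mu}ne^{-t\mu}$ in $N_\alpha$. In exponential coordinates it equals
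\[
[\mu,x]+y+\tfrac12[y,x]=-\tfrac13\ad_x^3b-\tfrac1{24}\ad_x^4b .
\]
For the $\mathfrak{sl}_2$ spanned by $x,H_\alpha,\vartheta x$, the space $\g_{-2\alpha}$ consists of lowest vectors of weight $-4$. Hence $\ad_x^3\g_{-2\alpha}=[\vartheta x,\g_{2\alpha}]$. The adjoint of $\ad_x$ is $-\ad_{\vartheta x}$, so this space is the orthogonal complement $V_x$ of $\ker\ad_x$ in $\g_\alpha$. Thus
\[
E_{-2\alpha}(\exp x)=\{(8w,[x,w]):\ w\in V_x\}.
\]
Invariance under $(S,T)$ gives $SV_x=V_{Sx}$ and $T[x,w]=[Sx,Sw]$ for $w\in V_x$. For $w\perp V_x$ both sides of the last equality vanish. So the flow of $Y$ consists of graded automorphisms of $N_\alpha$, and $\varphi_{2\alpha,\alpha}=0$.
\end{proof}

\subsection{The second main theorem}
The group $F$ commutes with $M$, so the fields $L\mapsto[\mu,L]$, $\mu\in\fm$, are symmetries. We now show that together with the hierarchy they give everything.

\begin{theorem}\label{main2}
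Let $\g$ be a noncompact real simple Lie algebra.
\begin{enumerate}
\item[(i)] For generic $\Lambda$, the $C^1$ symmetries of the Toda system on $\Ad_K\Lambda$ are exactly the fields
\begin{equation}\label{all}
Y(L)=\sum_{i=1}^r f_i\,\X_i(L)+[\mu,L],\qquad f_i\in\R,\quad\mu\in\fm .
\end{equation}
\item[(ii)] Every $C^1$ symmetry on $\fp$ has the form \eqref{all} at all regular $L$, with $f_i$ and $\mu$ depending only on the spectrum of $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We work in the chart $U_{C_+}=N$. By Lemmas \ref{dist} and \ref{conf}, $[Y,\xi_u]=\xi_{D_\alpha u}$ for $u$ in the simple root spaces. These spaces generate $\fn$. So, by the Jacobi identity, $[Y,\xi_u]=\xi_{Du}$ for all $u\in\fn$, where $D=\bigoplus D_\beta$ is a derivation of $\fn$.

Each root $\beta$ is a simple root of some chamber, or twice such a root. A change of frame in $E_\beta$ by an orthogonal matrix function $R$ replaces $D_\beta$ by $R^{-1}D_\beta R+R^{-1}Y(R)$, and the last term is skew-symmetric. So by Lemma \ref{conf} every $D_\beta$ has scalar symmetric part.

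Subtract from $Y$ a field $\tc^H$, that is, a constant combination of the $\X_i$, so that these scalars vanish for the simple roots. The automorphisms $e^{tD}$, $t\in\R$, are then bounded on generators, hence on $\fn$. So all the scalars vanish, and $D$ is skew-symmetric.

Extend $D$ by zero on $\fa$. The symmetric space $G/K$ is the group $AN$ with the left-invariant metric $|H|^2+\frac12|u|^2$ on $\fa\oplus\fn$. So the automorphisms $e^{tD}$ of $AN$ are isometries of $G/K$ fixing the origin. The identity component of the isometry group is $G$ \cite[Ch.~V, Theorem 4.1]{He}. Hence these isometries have the form $\exp t\mu$ with $\mu\in\fk$. Conjugating the left translations of $AN$ by them gives $\ad\mu=D$ on $\fa\oplus\fn$. In particular $\mu\in\fm$.

In our chart the field $Y_\mu(L)=[\mu,L]$ generates $n\mapsto e^{t\mu}ne^{-t\mu}$, so $[Y_\mu,\xi_u]=-\xi_{Du}$. Thus $Y+Y_\mu$ commutes with all $\xi_u$ and vanishes at $1$. It is therefore zero on $N$, and by density on $\cO$.

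(ii) By Lemma \ref{lin} the equilibria of $\X$ are the points of $\fa$. At $H\in C_+$ the differential of the time $t$ map has eigenvalues $1$ and $e^{-t\alpha(H)}$, $\alpha>0$. The local flow of a $C^1$ symmetry $Y$ is $C^1$. So it moves a point $\Lambda\in C_+$ through equilibria with the same eigenvalues. There are finitely many such equilibria in $C_+$, hence $Y(\Lambda)=0$.

The functions $Y(I_i)$ are continuous first integrals that vanish at $\Lambda$. So they vanish on the basin of $\Lambda$, which is dense in $\Ad_K\Lambda$. Thus $Y$ is tangent to all regular isospectral manifolds.

Identify each of these manifolds with $K/F$. The finite-dimensional space of fields $\tc^H+Y_\mu$ on $K/F$ does not depend on $\Lambda$. By (i) it contains the restriction of $Y$ for generic $\Lambda$, and by continuity for every $\Lambda\in C_+$.
\end{proof}

\begin{cor}\label{nogo}
Let $\g$ be as above and $\Lambda$ generic. There is a solvable Lie algebra of $C^1$ symmetries on $\Ad_K\Lambda$ spanning the tangent space at some point if and only if $\g\cong\mathfrak{sl}_2(\R)$ or $\g\cong\mathfrak{sl}_2(\mathbb C)$.
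\end{cor}
\begin{proof}
Since $\fm$ is compact, such an algebra consists of fields $\tc^H+Y_\mu$ with $\mu$ in the Lie algebra of a torus in $F$. It spans the tangent spaces on an open set, which meets the chart $N$. There the torus preserves the functions $|x_\alpha|$, $\alpha>0$, where $x_\alpha$ is the $\g_\alpha$-component of $\log n$. So there are at most $r$ positive roots, and the root system is $A_1$. The torus must then have an open orbit on the unit sphere of $\g_\alpha$, so $\dim\g_\alpha\le2$. This leaves the two stated algebras. For them $\fa\oplus\fm$ is abelian and has an open orbit.
\end{proof}

The differentiability assumption is essential, even if it is dropped at only two points.
\begin{prop}\label{sharp}
For every regular $\Lambda$ there are $d$ continuous vector fields on $\Ad_K\Lambda$, including $\X$, which are $C^\infty$ and commute outside two points, and which are independent on an open dense set.
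\end{prop}
\begin{proof}
Let $\Lambda\in C$. The origins of $U_C$ and $U_{-C}$ are the sink and the source of the flow. The unit sphere of $\fn_C$ gives a cross-section of the flow on $U_C\setminus\{1\}$, and its intersection with $U_{-C}$ is open and dense in it. In this intersection choose countably many disjoint closed coordinate balls with dense union.

Each ball carries $d-1$ smooth commuting fields which are independent inside it and flat on its boundary. To get them, push forward the coordinate fields of $\R^{d-1}$ by a radial diffeomorphism onto the open unit ball, equal to $(1-1/\log|y|)\,y/|y|$ for large $|y|$.

Spread these fields by the flow and extend them by zero. The tube swept by a ball is closed in the complement of the source and the sink, so the fields are smooth on that complement. They tend to zero at both points, because the flow is a linear contraction in $U_C$ and a linear expansion in $U_{-C}$. Sum them over the balls with positive coefficients decreasing so fast that the series converge uniformly, and in $C^\infty$ away from the two points. Then adjoin $\X$.
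\end{proof}

\section{Conclusion}
We end with some questions that remain open here.
\begin{itemize}
\item Theorem \ref{main2}(i) assumes that the spectrum is generic. This is used only at the end of Lemma \ref{torus}. We do not know whether the conclusion holds on every single regular isospectral manifold.
\item Proposition \ref{sharp} and Theorem \ref{main2} place the threshold of rigidity between $C^0$ and $C^1$. It would be interesting to decide the Lipschitz case.
\item For general $\g$, Lemma \ref{descent} gives no control of the degrees of the fields. One can ask for a commuting rational frame with the smallest polar divisor.
\end{itemize}

\appendix
\section{Commuting rational symmetries, the case of $\mathfrak{sl}_n(\R)$}
For symmetric matrices the frame of Theorem \ref{main1}(iii) can be written in closed form. We use the Krylov matrix, which also underlies \cite{CST26}, and Moser's variables \cite{Mo}. For generic $L$ factor
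\[
\cK=(e_1,Le_1,\dots,L^{n-1}e_1)=u\ell,
\]
where $u$ is upper triangular and $\ell$ is lower unitriangular. Both factors are rational in $L$, and $\ell e_1=e_1$. Let $E_{ij}$ denote the matrix units.

\begin{prop}
The $n(n-1)/2$ rational vector fields
\[
\begin{aligned}
\X_k&=[M(L^k),L], && 1\le k\le n-1,\\
Y_{ij}&=\bigl[L,\,M\bigl((uE_{ij}\cK^{-1})^t\bigr)\bigr], && 2\le j<i\le n,
\end{aligned}
\]
commute pairwise and are independent at a generic point.
\end{prop}
\begin{proof}
Write $L=\Psi\Lambda\Psi^t$ and put $s_i=\log|\psi_{1i}/\psi_{1n}|$ for $i<n$. The spectrum and the $s_i$ determine the moments $\sum_i\psi_{1i}^2\lambda_i^k$, hence the matrix $\cK^t\cK=\ell^tu^tu\ell$. Together with $\ell$ they determine $u$ up to the signs of its rows. The matrix $\cK^{-1}L\cK$ is the companion matrix of the characteristic polynomial, so $L$ is determined up to finitely many choices. Thus the $s_i$ and the $\ell_{ij}$, $2\le j<i\le n$, are local coordinates at a generic point of an isospectral manifold.

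The matrix $R=M(L^k)+L^k$ is upper triangular, and $\X_k=[R,L]$. So along $\X_k$ we have $\dot\cK=(R-R_{11})\cK$, which gives $\dot\ell=0$. The first row of $\dot\Psi=M(L^k)\Psi$ gives $\dot s_i=\lambda_i^k-\lambda_n^k$. Hence $\X_k=\sum_i(\lambda_i^k-\lambda_n^k)\,\partial/\partial s_i$. These fields are independent by the Vandermonde determinant.

Next, $Y_{ij}=[\Omega,L]$, where $\Omega$ is the skew-symmetric matrix for which $\Omega-uE_{ij}\cK^{-1}$ is upper triangular. Since $E_{ij}\cK^{-1}e_1=E_{ij}e_1=0$, we have $\Omega e_1=0$. So along $Y_{ij}$ we get $\dot s=0$ and $\dot\cK=\Omega\cK$. The strictly lower triangular part of the identity
\[
u^{-1}\dot u+\dot\ell\ell^{-1}=u^{-1}\Omega u
\]
reads $\dot\ell\ell^{-1}=E_{ij}\ell^{-1}$. Thus $Y_{ij}=\partial/\partial\ell_{ij}$, and the statement follows.
\end{proof}

\end{document}
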